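\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\renewcommand{\labelenumi}{\roman{enumi})}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\def\cA{\mathcal{A}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\ee{\varepsilon}
\def\R{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\step}[1]{\smallskip\noindent{\em #1}}

\begin{document}

\title{Periodic, quasiperiodic or robustly chaotic:\\
piecewise-linear continuous maps with one slow direction}
\author{Claude}
\date{Autonomous unpublished manuscript}
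\maketitle

\begin{abstract}
Numerical studies of piecewise-linear continuous maps find periodic, quasiperiodic and chaotic attractors in and between the mode-locking regions.
We prove that this list is complete, in any dimension and for almost all parameter values, whenever the dynamics has one slow direction transverse to the switching manifolds.
The map may stretch, compress and fold this direction.
On such an invariant set there are finitely many attracting periodic solutions and quasiperiodic circles, and everything outside their basins is uniformly hyperbolic.
Thus chaos is automatically robust.
The result follows from a classification of the invariant measures with no positive Lyapunov exponent, obtained by following a spanning tree drawn on a random sample of orbits.
It is applied to the $N$-dimensional border-collision normal form and to the dynamics near shrinking points.
\end{abstract}

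\section{Introduction}
\label{sec:intro}

Let $\Sigma$ be a finite union of hyperplanes in $\R^N$ ($N \ge 2$).
Let $P_J$, for $J$ in a finite alphabet $\cA$, be the closures of the components of $\R^N \setminus \Sigma$.
We study continuous maps
\begin{equation}
x_{i+1} = f(x_i) = A_J x_i + b_J \;, \qquad x_i \in P_J \;.
\label{eq:f}
\end{equation}
Neither $f$ nor the matrices $A_J$ need be invertible.
The case of one hyperplane includes the Lozi map and the border-collision normal form, which arises when a fixed point of a piecewise-smooth map meets a switching manifold \cite{NuYo92,DiBu08}.

The parameter regions in which (\ref{eq:f}) has an attracting periodic solution are typically pinched at shrinking points.
By calculating on one-dimensional slow manifolds, Simpson \cite{Si17} located two sequences of mode-locking regions converging to a shrinking point, and asked for a description of the dynamics between them.
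The sequel \cite{Si18} approximates this dynamics by a family of circle maps that displays periodicity, quasiperiodicity and chaos.
An approximation does not determine the attractors of the $N$-dimensional map, and it leaves room for other behaviour, such as strange nonchaotic sets or chaos with arbitrarily weak expansion.

A related gap exists in the theory of robust chaos \cite{BaYo98}.
Proofs usually rest on a cone of tangent vectors that is both invariant and expanding \cite{Mi80,GlSi19,GhSi24}.
When some pieces of the map compress the cone, expansion depends on which itineraries occur, and it has been established region by region or with computer assistance \cite{Si20}.

Here we show that expansion need not be checked.
If the dynamics has one slow direction, then for almost every map the only obstructions to uniform expansion are attracting periodic solutions and attracting quasiperiodic circles.

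For smooth maps the corresponding results are the theorems of Ma\~n\'e \cite{Ma85}, for one-dimensional maps away from critical points, and of Pujals and Sambarino \cite{PuSa00}, for surface diffeomorphisms with a dominated splitting.
Both use smoothness to control distortion, and in both the slow direction is never folded.
For (\ref{eq:f}) the derivative jumps across $\Sigma$, the slow direction can fold there, and an invariant set can meet $\Sigma$ in infinitely many points.
The closest piecewise-linear results known to us are for interval maps.
These have no wandering intervals \cite{MaDe92}, and Martens and Tresser \cite{MaTr96} proved that they are not infinitely renormalisable by comparing a periodic orbit with the orbits that interlace it.
The inequality in \S\ref{sec:line} is a statistical relative of their comparison.

Our method is as follows.
Draw $n$ independent points from an invariant measure with Lyapunov exponent $\chi$, join them by a spanning tree, and add up the logarithms of the edge lengths.
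One iteration changes this sum by about $n \chi$.
If $\chi \le 0$, then the amount that can be saved per iteration by rewiring the tree stays bounded as $n \to \infty$.
This leaves almost no room for one part of the measure to be folded onto another.

Section \ref{sec:results} states the theorems and gives two applications.
Section \ref{sec:line} treats a one-dimensional problem in which the method takes its simplest form.
Sections \ref{sec:chains} and \ref{sec:trees} develop the method in $\R^N$, and the theorems are proved in \S\ref{sec:support} and \S\ref{sec:typical}.
Section \ref{sec:conc} lists open problems, and Appendix \ref{app:proofs} justifies the applications.

\section{Main results}
\label{sec:results}

\subsection{Basic definitions}

Let $\Lambda$ be a compact set with $f(\Lambda) = \Lambda$.
Let $\Omega$ be the compact space of all sequences $\omega = (x_i,\cS_i)_{i \in \mathbb{Z}}$ with $x_i \in \Lambda \cap P_{\cS_i}$ and $x_{i+1} = f(x_i)$, and let $F$ be the left shift on $\Omega$.
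We call $x_0$ the {\em position} of $\omega$, and $\omega$ a {\em lift} of $x_0$.
For a word $w = \cS_0 \cdots \cS_{j-1}$ we write $M_w = M_j(\omega) = A_{\cS_{j-1}} \cdots A_{\cS_0}$.

\begin{definition}
The set $\Lambda$ has {\em one slow direction} if the following hold.
\begin{itemize}
\item[(H1)]
There is a continuous splitting $\R^N = E^c(\omega) \oplus E^s(\omega)$ with $\dim E^c = 1$, $A_{\cS_0} E^c(\omega) = E^c(F \omega)$ and $A_{\cS_0} E^s(\omega) \subset E^s(F \omega)$, and there are $C > 0$ and $0 < \theta < 1$ such that
\[
\big\| M_j(\omega)|_{E^s} \big\| \le C \theta^j \min \left\{ 1, \big\| M_j(\omega)|_{E^c} \big\| \right\}
\qquad \text{for all } \omega \in \Omega, \ j \ge 0 \;.
\]
\item[(H2)]
$E^c(\omega)$ is not parallel to any hyperplane of $\Sigma$ that contains $x_0$.
\end{itemize}
\end{definition}

Condition (H1) is what one obtains from a strictly invariant family of convex cones together with exponential decay of the second singular value of $M_j$.
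Conversely (H1) supplies such cones.
Hence the splitting extends to nearby matrices and to all symbol sequences whose blocks of some large fixed length occur in $\Omega$, with H\"older dependence on the symbols.
We refer to these standard facts as {\em the cone argument}.

We also use a non-degeneracy condition, which holds for almost every map (Lemma \ref{le:H3}).
\begin{itemize}
\item[(H3)]
There is $N_0$ such that, for each $x \in \Lambda$, we have $f^i(x) \in \Sigma$ for at most $N_0$ values of $i \ge 0$.
\end{itemize}
Under (H3) an ergodic invariant probability measure $\mu$ on $\Lambda$ gives no mass to $\Sigma$.
It lifts to a unique ergodic measure on $\Omega$, also written $\mu$, and has a well-defined largest Lyapunov exponent $\chi(\mu)$.

\begin{definition}
An invariant set is {\em quasiperiodic} if it consists of $q \ge 1$ disjoint topological circles that are cyclically permuted by $f$, and on each of which $f^q$ is conjugate to an irrational rotation.
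It is a {\em doubling set} if it is a Cantor set on which $f$ is conjugate to addition of one on the inverse limit of the groups $\mathbb{Z}/(2^i q) \mathbb{Z}$, for some $q \ge 1$.
\end{definition}

\subsection{Theorems}

\begin{theorem}
Suppose $\Lambda$ has one slow direction and satisfies (H3).
If $\mu$ is an ergodic measure on $\Lambda$ with $\chi(\mu) \le 0$, then the support of $\mu$ is a periodic solution, a quasiperiodic set, or a doubling set.
In the last two cases $\chi(\mu) = 0$ and the support lies in a finite union of Lipschitz arcs.
\label{th:main1}
\end{theorem}

For fixed $\Sigma$, the continuous maps (\ref{eq:f}) form a finite-dimensional vector space $\cP$.

\begin{theorem}
For Lebesgue almost every $f \in \cP$, the following holds for every compact invariant set $\Lambda$ with one slow direction.
There is a finite (possibly empty) collection of asymptotically stable periodic solutions and quasiperiodic sets in $\Lambda$ such that the set $\Lambda_0 \subset \Lambda$ of points outside their basins is uniformly hyperbolic.
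That is, there are $c > 0$ and $\lambda > 1$ such that
\begin{equation}
\big\| M_j(\omega)|_{E^c} \big\| \ge c \lambda^j
\qquad \text{for all } j \ge 0 \text{ and all lifts } \omega \text{ of points of } \Lambda_0 \;.
\label{eq:expansion}
\end{equation}
An estimate of the same form holds for all nearby maps, on all invariant sets close to $\Lambda_0$.
\label{th:main2}
\end{theorem}

In particular, for these maps a transitive attractor with one slow direction is periodic, quasiperiodic, or uniformly hyperbolic.

\subsection{Examples}

\subsubsection*{The $N$-dimensional border-collision normal form}

Here $\Sigma = \{ e_1^{\sf T} x = 0 \}$, $\cA = \{L,R\}$ and $b_L = b_R = \pm e_1$.
The matrix $A_J$ has first column $(a_1^J,\ldots,a_N^J)^{\sf T}$, ones on the superdiagonal, and zeros elsewhere.

\begin{corollary}
Consider the open set of parameters for which there is $0 < r \le 1$ with
\begin{equation}
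|a_1^J| > r + \sum_{j=2}^N |a_j^J| \, r^{1-j} \;, \qquad J = L,R \;.
\label{eq:region}
\end{equation}
For almost every parameter in this set, every bounded forward orbit either converges to an asymptotically stable periodic solution or satisfies $\liminf_{j \to \infty} \frac{1}{j} \ln \| M_j \| > 0$.
\label{co:bcnf}
\end{corollary}

For $N = 2$, in terms of traces and determinants, (\ref{eq:region}) reads $|\tau_J| > r + |\delta_J|/r$.
Any signs are allowed, and one piece may be a strong contraction while the other expands.

\subsubsection*{Dynamics near shrinking points}

We use the notation of \cite{Si17}.
At an $\cS$-shrinking point with $\sigma < 1$, the matrix $M_{\cS}$ has a simple eigenvalue $1$, with left and right eigenvectors $u_0^{\sf T}$ and $v_0$, and its other eigenvalues have modulus less than $1$.
The orbits described by the circle maps of \cite{Si18} alternate between long drifts along a slow manifold, during which $\cS$ is repeated, and short transitions.

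\begin{proposition}
Consider such a shrinking point and a finite list of words $\cW$.
Suppose that $u_0^{\sf T} M_{\cW} v_0 \ne 0$ for each $\cW$, and that $e_1^{\sf T} M_{\cV} v_0 \ne 0$ for each initial segment $\cV$ of $\cS \cS \cdots$ and of $\cW \cS \cS \cdots$.
Then there are $k_0$ and a neighbourhood of the shrinking point in which the following holds, for any $k_1 \ge k_0$.
Every compact invariant set whose itineraries are all concatenations of words $\cW \cS^k$, with $k_0 \le k \le k_1$, has one slow direction.
\label{pr:shrinking}
\end{proposition}

For instance the sequence $\mathcal{G}^+[k,j]$ of \cite{Si17}, with $j \ge 0$, is a cyclic permutation of $\cW \cS^{k-j}$ with $\cW = \hat{\mathcal{X}} (\cS^{\overline{\ell d}})^j$, and for this word the first condition is $\kappa^+_j \ne 0$.
Theorems \ref{th:main1} and \ref{th:main2} classify the dynamics on these invariant sets with no approximation, both in and between the mode-locking regions.

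\section{Cantor sets on the line}
\label{sec:line}

In this section $g$ is an absolutely continuous map of a compact interval, with finitely many turning points, for which $\ln |g'|$ has bounded variation.
Such a map has no wandering interval, that is, no interval whose images are pairwise disjoint and do not converge to a periodic orbit; see \cite{MaDe92} and \cite[Chapter IV]{DeVa93}.

\begin{proposition}
Let $\mu$ be an ergodic non-atomic measure for $g$ with $\int \ln |g'| \,d\mu \le 0$.
Suppose that its support $K$ is a Cantor set and that $g|_K$ is a homeomorphism without periodic points.
Then there are partitions $\cU_0, \cU_1, \ldots$ of $K$ into clopen sets with disjoint convex hulls, with diameters tending to zero, such that $g$ permutes each $\cU_i$ cyclically and each member of $\cU_i$ is the union of two members of $\cU_{i+1}$.
\label{pr:line}
\end{proposition}

\begin{proof}
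A {\em gap} is a bounded component of $\R \setminus K$.
A {\em fold} is a turning point on which $K$ accumulates from both sides.

\step{Step 1: there is a fold.}
Otherwise $g|_K$ is a locally monotone homeomorphism.
It then maps one-sided points of $K$ to one-sided points, and $g$ maps all but finitely many gaps monotonically onto gaps.
The orbit of an end of a gap is infinite, so eventually avoids the exceptions.
This gives a wandering interval.

\step{Step 2: an inequality.}
Let $X$ consist of $n$ independent points of law $\mu$.
Call the intervals $e$ between consecutive points {\em edges}, and put $\Phi(X) = \sum_e \ln |e|$.
Joining the images of the two ends of each edge gives a tree on $g(X)$.
Any $j$ of its links together cover at least $j$ edges of $g(X)$.
By Hall's marriage theorem there is a bijection $\beta$ from the edges of $X$ to those of $g(X)$ with $\beta(e) \subset g(e)$.
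Put $l(e) = \int_e |g'|$ and $\ee(e) = \ln (l(e)/|\beta(e)|) \ge 0$.
By bounded variation,
\[
\Phi(g X) - \Phi(X) + \sum_e \ee(e) = \sum_e \ln \frac{l(e)}{|e|} \le \sum_{x \in X} \ln |g'(x)| + C \;.
\]
The coboundary $\Phi \circ g - \Phi$ is bounded above, so has mean zero.
Hence $\sum_e \ee(e)$ has mean at most $C$, for every $n$.

Choose samples that become dense in $K$ and for which this sum is bounded.
Along a subsequence, for each gap $H$ the value of $\ee$ on the edge containing $H$ converges to some $\ee_H$, and $\sum_H \ee_H < \infty$.

\step{Step 3: the two sides of a fold occupy different scales.}
Let $z$ be a fold, and let $x < z < y$ be nearby points of $K$.
Let $p < P$ be the numbers $|g(x) - g(z)|$ and $|g(y) - g(z)|$, in increasing order.
Approximate $x$ and $y$ by sample points.
Over the edges between them, $\sum l(e) \to p + P$, while $\sum |\beta(e)| \le P + o(1)$.
Also $l(e) - |\beta(e)| \le l(e) \ee(e)$, and edges shorter than $r$ contribute $\cO(r)$ to $\sum l(e) \ee(e)$.
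Therefore
\begin{equation}
p \le C \sum_{H \subset [x,y]} \ee_H |H| \;.
\label{eq:lacunary}
\end{equation}
As $|H| \le C P$, we get $p/P \to 0$ as $x,y \to z$.
In particular $g|_K$ is bi-Lipschitz.

For a non-empty proper clopen set $U \subset K$ let $\iota(U) = \dist(U,K \setminus U)/\diam U$.
Call $U$ a {\em cluster} if $\iota(U) > 1$.
A cluster is the intersection of $K$ with an interval, and two clusters are nested or disjoint.
The positive values of $|g - g(z)|$ on the two sides of $z$ form disjoint, relatively closed sets that accumulate at $0$.
So they alternate infinitely often, and by (\ref{eq:lacunary}) they jump by a large factor at each alternation.
Thus $z$ lies in clusters with $\iota$ arbitrarily large.

\step{Step 4: well isolated clusters are periodic.}
Let $U_j = g^j(U_0)$ and suppose $U_0,\ldots,U_{q-1}$ are disjoint clusters.
We claim that $\iota(U_q) \ge \iota(U_0)/C$, with $C$ independent of $U_0$ and $q$.

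Let $r_j = \dist(U_j,K \setminus U_j)$, and let $I_j$ be the $r_j$-neighbourhood of the convex hull of $U_j$.
No point lies in more than three of the $I_j$.
So only boundedly many $j$ have $r_j$ larger than a small constant, or have a turning point in $I_j$.
At these steps $\iota$ changes by a bounded factor.

For any other $j$ let $\gamma_j = \inf_{I_j} |g'|$.
The diameter of $U_j$ is multiplied by at most $\sup_{I_j} |g'|$, and the product of the ratios $\sup_{I_j} |g'| / \gamma_j$ is bounded.
Write $r_{j+1} = |g(x) - g(y)|$ with $x \in U_j$ and $y \in K \setminus U_j$.
If $r_{j+1} < \gamma_j r_j$, then $|x - y| \le C r_j$ and there is a fold $z$ between $x$ and $y$.
Since $|x - z| \ge r_j$, Step 3 shows that the larger number $P$ belongs to $x$, and
\[
r_{j+1} = P - p \ge \gamma_j r_j \left( 1 - \frac{p}{P} \right) , \qquad
\frac{p}{P} \le \min \bigg\{ \frac{1}{2} ,\; C \sum_{|H| \le C r_j} \ee_H \frac{|H|}{r_j} \bigg\} \;.
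\]
These $U_j$ lie within $C r_j$ of a fold and have disjoint $\frac{r_j}{2}$-neighbourhoods, so boundedly many of them have $r_j$ in any one dyadic range.
Hence the ratios $p/P$ sum to at most $C \sum_H \ee_H$, which proves the claim.

Thus if $\iota(U_0)$ is large, then every $\iota(U_j)$ is large up to and including the first $q$ for which $U_q$ meets $U_0$.
These two clusters are nested and have equal measure, so coincide.
By ergodicity, $U_0,\ldots,U_{q-1}$ is a cyclic partition of $K$.

\step{Step 5: the period doubles.}
Cyclic partitions into clusters are totally ordered by refinement.
Let $\cU$ be one with small diameter and period $q$.
For each fold $z$, consider the member of $\cU$ containing it.
Let $p < P$ be the values of $|g - g(z)|$ at its two extreme points, and call the side of $z$ giving $p$ the short side.
By Step 3, its points with $|g - g(z)| \le p$ form a smaller, well isolated cluster.
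This generates a cyclic partition.
Let $\cU'$ be the coarsest of the partitions obtained from the different folds.

Each short side lies in the member of $\cU'$ that contains its fold.
So $g$ acts monotonically on the members of $\cU'$ within any member of $\cU$.
Thus $g^q$ permutes them monotonically and cyclically, and there are exactly two.
They are well isolated, hence much smaller than their union.
Now repeat the construction with $\cU'$.
\end{proof}

\section{The slow direction}
\label{sec:chains}

Until the end of \S\ref{sec:support} we assume (H1)--(H3).
We will choose, in this order, a small $\eta > 0$, large integers $k$ and $m$, and a small $\delta > 0$.
Constants written $c$, $C$, or implied by $\cO$ and $\asymp$, depend only on $f$ and $\Lambda$.
Constants written $C'$ may also depend on $\eta,k,m,\delta$.
In this section and the next, $o(1)$ refers to $k \to \infty$.

\subsection{Basic estimates}

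Let $u_\omega$ be a unit vector in $E^c(\omega)$ and $\ell_\omega$ a unit covector with kernel $E^s(\omega)$.
Define a continuous function $\varphi$ by $\ell_{F \omega} A_{\cS_0} = \pm {\rm e}^{\varphi(\omega)} \ell_\omega$.
Then $\chi(\mu) = \int \varphi \,d\mu$.

Let $[w]$ be the set of $\omega \in \Omega$ whose symbols from time $0$ begin with $w$.
We consider only words with $[w] \ne \varnothing$.
Put
\[
a(w) = \| M_w \| \;, \qquad
\rho(w) = \sup_{\omega \in [w]} \big\| M_w|_{E^s(\omega)} \big\| \big/ a(w) \;.
\]
By (H1), $a(w) \asymp |M_w u_\omega| \asymp \exp \sum_{i < |w|} \varphi(F^i \omega)$ for $\omega \in [w]$.
Hence
\begin{equation}
a(w w') \asymp a(w) a(w') \;, \qquad
\rho(w w') \le C \rho(w) \rho(w') \;, \qquad
\rho(w) \le \frac{C \theta^{|w|}}{\max \{ 1, a(w) \}} \;.
\label{eq:arho}
\end{equation}
If $\omega,\omega' \in [w]$ and $e \in E^s(\omega')$, then $c \, a(w) |\ell_\omega e| \le |M_w e| \le \rho(w) a(w) |e|$.
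Thus
\begin{equation}
\ell_\omega = \pm \ell_{\omega'} + \cO(\rho(w)) \;.
\label{eq:ell}
\end{equation}
Likewise $u_\omega = \pm u_{\omega'} + \cO(\theta^j)$ if $\omega$ and $\omega'$ have the same symbols at times $-j,\ldots,-1$.

\begin{lemma}
There is $Q$ such that, for each $j$, the points of any subset of $\Lambda$ of sufficiently small diameter have at most $Q$ itineraries of length $j$.
Moreover $\sum_w \rho(w) < \infty$.
\label{le:sum}
\end{lemma}

\begin{proof}
A point has at most $Q = |\cA|^{N_0}$ itineraries of length $j$, and nearby points have no others.
The first claim follows by compactness.

Fix $j$ and a radius $r$ for which that claim applies to balls.
Let $z_i$ be the supremum, over $r$-balls, of the sum of $\rho(w)$ over the itineraries of length $i j$ of the points of $\Lambda$ in the ball.
For $|w| = j$, the image of an $r$-ball under $M_w$ is covered by $C \max \{ 1, a(w) \}$ such balls.
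So $z_{i+1} \le C Q \theta^j z_i$ by (\ref{eq:arho}).
Taking $j$ large gives the second claim.
\end{proof}

To measure the distance of a vector from $E^c$, fix $\theta < \theta_1 < \theta_2 < 1$, let $\pi_\omega$ be the projection onto $E^s(\omega)$ along $E^c(\omega)$, and put
\[
v_\omega(e) = \sum_{j \ge 0} \theta_1^{-j} \, {\rm e}^{-\sum_{i<j} \varphi(F^i \omega)} \, |M_j(\omega) \pi_\omega e| \;.
\]
This seminorm depends continuously on the symbols of $\omega$, and
\begin{equation}
|e| \asymp |\ell_\omega e| + v_\omega(e) \;, \qquad
v_{F \omega}(A_{\cS_0} e) \le \theta_1 {\rm e}^{\varphi(\omega)} v_\omega(e) \;.
\label{eq:v}
\end{equation}

\subsection{Chains}

From now on $x,y,z$ may denote elements of $\Omega$.
Then $y - x$ means the difference of their positions, and $x_j$ is the position of $F^j x$.

A {\em box} is the set of $\omega \in \Omega$ with prescribed symbols at times $-k,\ldots,k$.
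For each box $B$ let $\ell_B$ and $v_B$ be the covector and seminorm of one of its elements.
Signs can be chosen so that $\ell_\omega = \ell_B + o(1)$ and $v_\omega = v_B + o(1)$ on $B$.
A vector $e \ne 0$ is {\em $\kappa$-positive} (for $B$) if $v_B(e) \le \kappa \, \ell_B e$.
These vectors form a convex cone.
By (\ref{eq:v}), if $e$ is $60 \eta$-positive and $\omega \in B$, then
\begin{equation}
M_j(\omega) e = \pm |M_j(\omega) e| \left( u_{F^j \omega} + \cO(\eta) \right) , \qquad
|M_j(\omega) e| \asymp \| M_j(\omega) \| \, |e| \;,
\label{eq:direction}
\end{equation}
with a sign that does not depend on $e$.
A {\em chain} is a finite sequence in one box whose successive differences are $60 \eta$-positive.

Write each hyperplane of $\Sigma$ as $s = 0$, where $s$ is affine with linear part $ds$.
By (H2) and compactness,
\begin{equation}
|s(x_0)| + |ds(u_x)| \ge c \qquad \text{for all } x \in \Omega \;.
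\label{eq:transverse}
\end{equation}

\begin{lemma}
For each word $w$, the members of a chain that belong to $[w]$ are consecutive.
\label{le:chain}
\end{lemma}

\begin{proof}
Otherwise there is a chain $x,z,y$ whose members have the same symbols before some time $j$, while at time $j$ only $x$ and $y$ agree.
Then $s(x_j), s(y_j) \le 0 \le s(z_j)$ for one of the hyperplanes, after a choice of sign.
So $ds(z_j - x_j) \ge 0 \ge ds(y_j - z_j)$, and (\ref{eq:direction}) gives $ds(u_{F^j z}) = \cO(\eta)$.
Hence also $0 \le s(z_j) \le ds(z_j - x_j) = \cO(\eta)$.
This contradicts (\ref{eq:transverse}).
\end{proof}

\section{Spanning trees}
\label{sec:trees}

On the line, only boundedly many edges straddle a turning point.
In $\R^N$ there is no such bound for the edges that straddle $\Sigma$.
We therefore design weights under which every badly placed edge yields a definite saving, and the price of crossing $\Sigma$ is spread over the $m$ preceding iterations.

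\subsection{Weights}

Let $e = \{x,y\}$ be a pair in $\Omega$ with different positions.
We also write $e$ for the vector $\pm(y - x)$.
Let $w(e)$ be the longest word, possibly infinite, with $x,y \in [w(e)]$, and let $\tau(e)$ be its length.
Let $\tau^-(e)$ be the number of consecutive common symbols immediately before time $0$.
If $x$ and $y$ lie in one box $B$, put
\[
\| e \| = \sup_{\omega \in [w(e)]} \max \big\{ |\ell_\omega e| ,\; (1-\eta) |\ell_\omega e| + v_B(e) \big\} \;,
\]
and otherwise put $\| e \| = |e|$.
In both cases $\| e \| \asymp |e|$.
The pair is {\em short} if $|e| \le \delta$.
It is {\em regular} if it is short, lies in one box, and one of $\pm e$ is $2 \eta$-positive.

Let $\Sigma'$ be the compact set of points of $\Lambda$ that lie on $\Sigma$ at one of the times $0,\ldots,k+1$.
No orbit visits $\Sigma'$ more than $N_1 = (k+2) N_0$ times.
So there is a Lipschitz function $\psi : \R^N \to [0,1]$, equal to $1$ near $\Sigma'$, with $\sum_{j=0}^m \psi \circ f^j \le N_1$ on $\Lambda$.
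Let $\psi_j(e) = \frac{1}{2} (\psi(x_j) + \psi(y_j))$.
The {\em weight} of $e$ is
\begin{equation}
W(e) = \ln \| e \| + \alpha_1 \left( k - \tau^-(e) \right)_+ +
\alpha_2 \sum_{j = (\tau(e)-k-1)_+}^{m} \left( 1 - \frac{j}{m} \right) \psi_j(e) \;.
\label{eq:W}
\end{equation}
Here $\alpha_1 \ge 1$ is such that $\ln \| F e \| - \ln \| e \| - \varphi \le \alpha_1 - 1$ for all pairs, and $\alpha_2 = (k+1) \alpha_1$.
Such an $\alpha_1$ exists because $f$ is Lipschitz; this is the key use of continuity.
Notice that $|W(e) - \ln |e|| \le C'$.

\begin{lemma}
There is $c_1 > 0$, independent of $k$, $m$ and $\delta$, with the following property.
Let $x$ be either end of $e$, suppose the ends of $F e$ have different positions, and let $\Delta = W(F e) - W(e) - \varphi(x)$.
Then $\Delta \le C'$ always, $\Delta \le -c_1$ if $e$ is short and not regular, and if $e$ is regular then
\[
\Delta \le C \rho(w(F e)) + \frac{\alpha_2 N_1}{m} \, {\bf 1}_{\tau(e) \le m+k+1} \;.
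\]
\label{le:oneStep}
\end{lemma}

\begin{proof}
The first bound is clear, so let $e$ be short.

Suppose $\tau(e) \le k+1$.
Then both ends are close to $\Sigma'$, so $\psi_0(e) = 1$, and the last term of (\ref{eq:W}) falls by at least $\alpha_2 - \alpha_2 N_1/m$.
The second term rises by at most $k \alpha_1$.
Thus $\Delta \le -1 + \alpha_2 N_1/m$.

Suppose $\tau(e) \ge k+2$.
On shifting the index of summation, we see that the last term rises by at most $\alpha_2 N_1/m$, and that it stays zero if $\tau(e) > m+k+1$.
If $\tau^-(e) < k$, the second term falls by $\alpha_1$, and again $\Delta \le -1 + \alpha_2 N_1/m$.

Otherwise $e$ lies in a box $B$ and $F e$ also lies in a box.
Put $h = |\ell_x e|$ and $v = v_B(e)$.
By (\ref{eq:ell}) and (\ref{eq:v}), for large $k$,
\[
\| F e \| \le {\rm e}^{\varphi(x)} \max \big\{ h ,\; (1-\eta) h + \theta_2 v + (1-\theta_2) \eta h \big\} + C \rho(w(F e)) |e| \;.
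\]
The maximum equals $h + \theta_2 (v - \eta h)_+$, whereas $\| e \| \ge h + (v - \eta h)_+$.
This gives the bound for regular pairs.
If $e$ is not regular then $v \ge \frac{3}{2} \eta h$, so the maximum is at most $(1 - c \eta) \| e \|$.
This saving dominates the other terms when $k$, and then $m$, is large.
\end{proof}

\subsection{Reduced trees}

Let $T$ be a spanning tree on a finite subset of $\Omega$ with distinct positions, and let $W(T)$ be the sum of the weights of its edges.
Suppose that replacing an edge $e$ by a pair $e^*$ gives another spanning tree.
If $e = \{x,y\}$ and $e^* = \{x,z\}$, with $y$ and $z$ in one box, the {\em cost} of the replacement is $\min \{ 1, |y - z|/|e| \}$.
In all other cases the cost is $1$.
The replacement is a {\em move} if it lowers $W$ by at least $c_2$ times its cost, where $0 < c_2 \le \frac{1}{10}$ is a small constant.
A tree is {\em reduced} if it admits no move.

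\begin{lemma}
Let $T$ be reduced.
\begin{enumerate}
\item
Two vertices at distance $d$ are joined by a path whose edges have length at most $C' d$.
For each $r > 0$, the number of edges longer than $r$ is bounded independently of $T$.
\item
There are no two regular edges $\{x,y\} \ne \{x',y'\}$ in a box $B$, together with $p \in B$, such that $y - p$ and $y' - p$ are $3 \eta$-positive, and $p - x$ and $p - x'$ are $3 \eta$-positive or zero.
The same holds with all four vectors reversed.
\item
Suppose the ends of two different edges lie in one box and have the same symbols up to time $m+k+1$.
Let $l$ be the greater of their lengths.
Then it is not possible, by displacing the ends by at most $\ee_0 l$, to obtain collinear segments whose middle three-fifths meet.
Here $\ee_0 > 0$ depends only on $f$ and $\Lambda$.
\end{enumerate}
\label{le:reduced}
\end{lemma}

\begin{proof}
(i) A much longer edge on the path could be replaced by the pair of the two vertices.
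So when the edges longer than $r$ are deleted, the resulting components are $r/C'$-separated, and their number is bounded.

For (ii) and (iii) we use the following observation.
If $e = \{x,y\}$ and $\{x',y'\}$ are different edges, then $e$ can be replaced by $\{x,x'\}$ or by $\{y,y'\}$.
For otherwise $x'$ and $y'$ would lie in different components of $T - e$.

(ii) First, if $e = \{x,y\}$ is a regular edge, there is no vertex $z$ for which $x,z,y$ is a chain.
Indeed $e$ could be replaced by one of $\{x,z\}$ and $\{z,y\}$, say by $e^* = \{x,z\}$.
By Lemma \ref{le:chain}, $\tau(e^*) \ge \tau(e)$.
For $\omega \in [w(e^*)]$, passing from $e$ to $e^*$ lowers $|\ell_\omega e|$ by $h' = |\ell_\omega (y - z)|$ and raises $v_B(e)$ by at most $61 \eta h'$.
So $\ln \| e^* \| \le \ln \| e \| - c |y - z|/|e|$.
The other terms of (\ref{eq:W}) rise by at most $C'' |y - z| \le C'' \delta |y - z|/|e|$, where $C''$ does not depend on $\delta$.
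For small $\delta$ and $c_2$ this is a move.

Now suppose the configuration in (ii) occurs.
If $\ell_B(y' - p) \le 0.9 \, \ell_B(y - p)$, then $y - y'$ is $57 \eta$-positive and $x,y',y$ is a chain, which we have excluded.
The same applies with the two edges interchanged, and on the other side of $p$.
Hence $\| \{x,x'\} \|$ and $\| \{y,y'\} \|$ are less than half the value of $\| \cdot \|$ on either edge.
Let $e$ be the edge with the smaller $\tau$.
We may take $p$ to be $x$ or $x'$ if it has the same position.
By Lemma \ref{le:chain}, all four ends share their first $\tau(e)$ symbols with $p$.
So replacing $e$ as in the observation lowers $W$ by at least $\ln 2 - C C'' \delta$, and is a move.

(iii) For pairs among the four ends, the last two terms of (\ref{eq:W}) vanish, and $\| \cdot \|$ agrees with a fixed norm up to a factor $1 + o(1)$.
If two collinear segments have intersecting middle three-fifths, then their corresponding ends are at most $0.8$ times the greater length apart.
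For small $\ee_0$, the observation lets us reduce $\| \cdot \|$ on the heavier edge by the factor $0.9$.
This is a move.
\end{proof}

Taking $p$ to be a vertex in (ii), we see that no vertex has two regular edges leaving in the same direction.
So if a reduced tree has $D$ edges that are not regular, then deleting them leaves $D+1$ chains, some of which may be single vertices.

\subsection{Evolution of a random tree}

Let $\mu$ be ergodic and non-atomic with $\chi = \chi(\mu) \le 0$.
Let $K \subset \Lambda$ be its support and $\hat{K} \subset \Omega$ the support of its lift.
Take independent $\omega^1,\ldots,\omega^n$ of law $\mu$.
Almost surely their positions are distinct at all times.
Let $T_0$ be a reduced tree on them.
Obtain $T_{t+1}$ from $F(T_t)$ by repeatedly making the move that lowers $W$ the most, until the tree is reduced.
We regard an edge as keeping its identity under $F$ and under moves.

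Let $D_t$ be the number of edges of $T_t$ that are not regular, $L_t$ the total length of its regular edges, and $G_t$ the total cost of the moves leading to $T_{t+1}$.
Assign to each edge its end further from $F^t \omega^1$ in the tree, and sum the bounds of Lemma \ref{le:oneStep}.
There are three points to note.
\begin{itemize}
\item
At most $C'$ edges are not short.
\item
By Lemma \ref{le:chain}, a given word equals $w(e)$ for fewer than $|\cA|$ edges of a chain.
So on each chain the terms $C \rho(w(F e))$ total at most $C \sum_{|w| \ge k} \rho(w) = o(1)$.
\item
The $D_t + 1$ chains can be cut into at most $D_t + 1 + C' L_t$ parts, each so small that it has at most $Q$ itineraries of length $m+k+2$.
Each part has fewer than $Q$ edges with $\tau(e) \le m+k+1$.
\end{itemize}
As $Q$ does not depend on $m$, we can choose $k$ and then $m$ so that the regular edges contribute at most $\frac{c_1}{2} (D_t + 1) + C' L_t$.
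Hence, for a constant $C_1$ independent of $n$,
\begin{equation}
W(T_{t+1}) - W(T_t) = \sum_{i=2}^n \varphi(F^t \omega^i) - \frac{c_1}{2} D_t + C_1 (1 + L_t) - Z_t \;,
\qquad Z_t \ge c_2 G_t \;,
\label{eq:balance}
\end{equation}
where the equality defines the slack $Z_t$.
It remains to control $L_t$.
The idea is that long parallel chains are pressed together by the contraction along $E^s$, and this forces moves.

\begin{lemma}
For each small $r > 0$ there is $C(r)$, independent of $n$, such that for all $t_*$,
\[
\sum_{t < t_*} L_t \le C' r \sum_{t < t_*} (D_t + G_t) + C(r) t_* + C' n \;.
\]
\label{le:length}
\end{lemma}

\begin{proof}
Edges longer than $r$ contribute at most $C(r)$ at each time.
Let $e$ be a regular edge of $T_t$ with $|e| \le r$, directed along its chain and starting at $x$.
Let $w_j$ be the first $j$ symbols of $x$, and put $a_j = a(w_j)$ and $\rho_j = \rho(w_j)$.
Let $q = q(e)$ be the least $j \ge k$ with $r \rho_j \le \eta |e|$.
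Call $e$ {\em clear} if
\begin{equation}
\dist(x_j,\Sigma) > C_0 \, a_j \left( |e| + r \rho_j \right) \qquad \text{for } 0 \le j \le q+m+k+1 \;,
\label{eq:clear}
\end{equation}
where $C_0$ is a large constant.
Call a clear edge {\em quiet} if the moves made on it between $T_t$ and $T_{t+q}$ have total cost less than $\eta$.

\step{Edges that are not clear.}
Let $\rho^*(w)$ be the sum of $\rho$ over the initial segments of $w$ of length at least $|w| - m - 2k - 2$, where the empty word has $\rho = 1$.
Then $\sum_w \rho^*(w) \le C'$ and $a(w) \rho^*(w) \le C'$.
By the definition of $q$, we have $|e| + r \rho_j \le C' r \rho^*(w_j)$ throughout the range in (\ref{eq:clear}).

Consider the edges of one chain for which (\ref{eq:clear}) fails with a given word $w_j = w$ and a given hyperplane.
They have length at most $C' r \rho^*(w)$, and $|s(x_j)| \le C' r \, a(w) \rho^*(w) \le C' r$.
By (\ref{eq:direction}) and (\ref{eq:transverse}), their starting points lie within $C' r \rho^*(w)$ of one another.
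So their total length is at most $C' r \rho^*(w)$.
Summing over words, hyperplanes and chains gives at most $C' r (D_t + 1)$.

\step{Edges that are clear but not quiet.}
If $q(e) > i$, then $|e| \le C' r \theta^i$.
So the edges with $t + q > t_*$ contribute at most $C' n$ in total.
Charge the length of each remaining edge to the moves made on it between $T_t$ and $T_{t+q}$, in proportion to their costs.
A move is charged at most $\eta^{-1} \sum_i C' r \theta^i$ times its cost.
The total is at most $C' r \sum_{t < t_*} G_t$.

\step{Quiet edges.}
To each quiet edge of $T_t$ attach the cylinder
\[
\Pi(e) = \left\{ x_0 + \lambda e + z ~\middle|~ \tfrac{1}{5} \le \lambda \le \tfrac{4}{5} ,\; z \in E^s(x) ,\; |z| \le r \right\} ,
\]
which has volume at least $c \, r^{N-1} |e|$.
We show that these cylinders are disjoint, so that the quiet edges have total length at most $C r^{1-N}$.

First, for $j \le q$ the ends of the descendant of a quiet edge in $T_{t+j}$ lie in the box of $F^j x$, and within $C \eta a_j |e|$ of $x_j$ and $x_j + M_{w_j} e$.
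This follows by induction.
A move of cost $\gamma < 1$ at step $i$ keeps an end in its box and displaces it by at most $C \gamma a_i |e|$.
By (\ref{eq:clear}) the new end continues to follow the symbols of $x$, so by step $j$ the displacement has grown by a factor of at most $C a_j / a_i$.

Suppose $\Pi(e)$ meets $\Pi(e')$, where $e' \ne e$ starts at $x'$ and $|e'| \le |e|$.
As long as $x' \in [w_j]$ we have $|x'_j - x_j| \le 2 a_j (|e| + r \rho_j)$.
By (\ref{eq:clear}), $x'$ therefore follows the symbols of $x$ up to time $q+m+k+1$, where $q = q(e)$.
In particular $q(e') \ge q$.
After $q$ steps the images of the two segments are parallel to within $\cO(\eta)$, by (\ref{eq:direction}).
Their middle three-fifths pass within $2 r \rho_q a_q \le 2 \eta a_q |e|$ of each other.
By the previous paragraph and (\ref{eq:clear}), their descendants in $T_{t+q}$ contradict Lemma \ref{le:reduced}(iii) when $\eta$ is small.
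\end{proof}

\begin{proposition}
We have $\chi = 0$, and there is $C_2$ with the following property.
For all $\ee > 0$ and $j \ge 1$, there are a sample and a time $t$ for which the vertices of $T_t$ are $\ee$-dense in $\hat{K}$, and
\[
D_t + Z_t \le C_2 \;, \qquad G_t + \cdots + G_{t+j-1} \le C_2 j \;.
\]
\label{pr:bounded}
\end{proposition}

\begin{proof}
By Poincar\'e recurrence, almost surely there are times $t_* \to \infty$ at which the mutual distances of the sample, and hence $W(T_{t_*})$, are bounded below.
Sum (\ref{eq:balance}) up to these times, apply Birkhoff's theorem to each $\omega^i$, and use Lemma \ref{le:length} with a fixed small $r$.
This gives
\[
\limsup_{t_*} \frac{1}{t_*} \sum_{t < t_*} \left( \frac{c_1}{4} D_t + \frac{1}{2} Z_t \right) \le (n-1) \chi + C' \;.
\]
As $n$ is arbitrary, $\chi = 0$.
For large $n$ the sample is $\ee$-dense with probability at least $0.9$.
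So, with positive probability, its images are $\ee$-dense with asymptotic frequency at least $0.9$.
The remaining claims follow from Markov's inequality applied to the time averages.
\end{proof}

\section{Supports of non-expanding measures}
\label{sec:support}

We keep $\mu$, $K$ and $\hat{K}$ as above.
Take trees from Proposition \ref{pr:bounded} with $\ee \to 0$.
Each has at most $C_2 + 1$ chains, and along a subsequence these converge in the Hausdorff metric.
Thus $\hat{K}$ is a finite union of closed sets, which we call {\em strands}.
Each strand lies in one box, and its non-zero differences are $2 \eta$-positive up to sign.

The positions of a strand therefore lie on a Lipschitz arc.
By (\ref{eq:direction}) and (\ref{eq:transverse}), they include at most one point of each hyperplane.
So $K \cap \Sigma$ is finite.
Also each $f^j$ is finite-to-one on $K$, by (\ref{eq:direction}).

\begin{lemma}
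If $f|_K$ is injective, there is a finite set $Y \supset K \cap \Sigma$ such that each $p \in K \setminus Y$ has a neighbourhood whose lifts to $\hat{K}$ all lie in one strand.
\label{le:flat}
\end{lemma}

\begin{proof}
Let $Y$ consist of the ends of the strands and the points whose orbit in $K$ meets $\Sigma$ at one of the times $-k,\ldots,k$.
If $p \notin Y$, all lifts to $\hat{K}$ of points near $p$ lie in one box $B$.
Suppose that two of the chains converge to strands in $B$ through $p$.
Each of these chains eventually has an edge $\{x,y\}$ with $\ell_B(x - p) \le 0 < \ell_B(y - p)$.
The vectors $p - x$ and $y - p$ are $3 \eta$-positive or zero.
Indeed, a vertex within some fixed distance of $p$ belongs to a strand in $B$ through $p$, and for other vertices the claim follows from the convergence of the chain.
This contradicts Lemma \ref{le:reduced}(ii).
\end{proof}

For the next lemma we use the following dichotomy of Dirb\'ak, Snoha and \v{S}pitalsk\'y \cite{DiSn13}.
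Let $f$ be a transitive map of a compact metric space that has an open subset homeomorphic to an open interval.
Then either the space is quasiperiodic in the sense of \S\ref{sec:results}, or it is a union of $q \ge 1$ closed sets on each of which $f^q$ is topologically mixing.

\begin{lemma}
If $K$ is not totally disconnected, then it is quasiperiodic.
\label{le:circle}
\end{lemma}

\begin{proof}
A finite union of totally disconnected compact sets is totally disconnected, so the positions of some strand contain an arc $I$.
After shrinking $I$, every strand either covers $I$ or misses it.
Then $I$, without its ends, is open in $K$.
Suppose the mixing alternative holds, and shrink $I$ so that it lies in one of the mixing sets.

Take two disjoint subarcs of $I$.
Under a high iterate $f^i$, each has a connected image that meets four prescribed disjoint subarcs of $I$.
Each image then contains at least two of the three intervening arcs, so the images share an arc.
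By Lemma \ref{le:chain}, $f^i$ is affine on each of finitely many subarcs covering $I$.
So there are disjoint arcs $\alpha,\alpha'$ in the interior of $I$ with $f^i(\alpha) = f^i(\alpha')$.
Put $j = i + k$, and shrink $\alpha$ and $\alpha'$ so that their images avoid $\Sigma$ up to time $j+m+k+1$.
All chords of $f^j(\alpha)$ are within $\cO(\eta)$ of one direction.
We parametrise both $\alpha$ and $\alpha'$ by the coordinate of the image point in this direction.

Take $T_t$ from Proposition \ref{pr:bounded}, with this $j$ and with $\ee$ small.
By Lemma \ref{le:reduced}(i), neighbouring vertices on $\alpha$ are joined by a path with edges of length at most $C' \ee$.
Such a path covers either the interval between them or all the rest of $\alpha$.
So these tiny edges cover $\alpha$, up to a length that tends to zero with $\ee$.
This remains true after we discard the boundedly many edges whose cost in the next $j$ steps exceeds a small fixed threshold.
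The middle three-fifths of the remaining edges then cover more than half of $\alpha$.
The same holds for $\alpha'$.

So there are two edges, one on each arc, whose middle three-fifths overlap in the common parameter.
If the threshold is small enough, the ends of their descendants in $T_{t+j}$ differ from the images of the original ends by at most $\eta$ times the length.
These four ends lie in one box, because $j = i+k$.
This contradicts Lemma \ref{le:reduced}(iii).
\end{proof}

\begin{lemma}
If $K$ is totally disconnected, then $f|_K$ is a homeomorphism without periodic points.
\label{le:injective}
\end{lemma}

\begin{proof}
Suppose two points of $K$ have the same image.
They are separated by a clopen partition of $K$ whose parts are some distance $d > 0$ apart.
Take $T_t$ from Proposition \ref{pr:bounded}, with vertices $y$ and $y'$ within $\ee$ of the two points.
The path from $y$ to $y'$ contains an edge $e$ with $|e| \ge d$.
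Replacing $F e$ by $\{F y, F y'\}$ in $F(T_t)$ gives a tree $T'$.
Since the best move is made first, $W(T_{t+1}) \le W(T') + c_2$.
In deriving (\ref{eq:balance}) we allowed $F e$ a weight of at least $\ln d - C'$, whereas the new edge has weight at most $\ln \ee + C'$.
Hence $Z_t \ge \ln(d/\ee) - C'$, which is impossible for small $\ee$.
So $f|_K$ is a homeomorphism.

Let $p \in K$ have period $q$.
By (H3), $f^q$ is affine near $p$; let $\lambda$ be its eigenvalue along $E^c$.
If $|\lambda| \le 1$, the orbit of $p$ is Lyapunov stable, which is impossible in an infinite transitive set.
Suppose $|\lambda| > 1$.
Points $x \in K$ near $p$ lie on strands through $p$, so $|x - p| \asymp |\ell_p(x - p)|$, and $f^q$ multiplies the latter by $|\lambda|$.
So $(f|_K)^{-q}$ contracts a neighbourhood of $p$ to $p$.
This contradicts Poincar\'e recurrence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main1}]
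An ergodic measure with an atom is periodic.
By Proposition \ref{pr:bounded} and Lemma \ref{le:circle}, it remains to treat a non-atomic $\mu$ whose support $K$ is a Cantor set.
We reduce this case to Proposition \ref{pr:line}.

Let $V$ be the complement in $K$ of a small clopen neighbourhood of $Y$.
As $Y$ is finite and contains no periodic point, every orbit in $K$ enters $V$ in bounded time.
The first return map $f_V$ is a homeomorphism with a locally constant return time.
By Lemma \ref{le:flat}, $V$ splits into finitely many clopen {\em pieces}, each lifting into one strand and ordered along it.
By Lemma \ref{le:chain}, each piece is a finite union of closed order intervals, called {\em branches}, each of which has a common itinerary up to its return and is mapped into one piece.
Adjacent branches share an end or are separated by a gap.
On each branch $f_V$ is affine, and by (\ref{eq:direction}) it is monotone.

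Complete each piece to a Lipschitz arc by bridging its gaps with line segments.
Measure a tangent vector $e$ of this arc by $|\ell_x e|$, where $x$ is a lift to $\hat{K}$ of the nearest preceding point of the piece.
Using this length, lay the pieces out disjointly on $\R$.
Extend $f_V$ affinely over all gaps to obtain a continuous interval map $g$ with finitely many turning points.

By (\ref{eq:ell}) and Lemma \ref{le:chain}, the new distance between the ends of a pair $e = \{x,y\}$ in one piece is $|\ell_x e| (1 + \cO(\rho(w(e))))$.
Let $\varphi_V$ be the sum of $\varphi$ up to the return.
For $e$ within a branch, the logarithm of the absolute difference quotient of $g$ therefore differs from each of $\varphi_V(x)$ and $\varphi_V(y)$ by at most a constant times $\rho(w(e)) + \rho(w(f_V e))$.
Along any increasing sequence in a branch these errors have bounded sum, by Lemmas \ref{le:sum} and \ref{le:chain}.
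Hence $g$ is Lipschitz, $\ln |g'|$ has bounded variation, and $\ln |g'| = \varphi_V$ almost everywhere with respect to $\mu$.

Since $\int_V \varphi_V \,d\mu = \chi = 0$, Proposition \ref{pr:line} applies.
The return time is constant on the members of $\cU_i$ for large $i$.
Their images under $f$ form cyclic clopen partitions of $K$ whose periods double and whose diameters tend to zero.
Thus $K$ is a doubling set.
\end{proof}

\section{Typical maps}
\label{sec:typical}

\begin{lemma}
For almost every $f \in \cP$, no orbit meets a given hyperplane of $\Sigma$ more than $N$ times.
\label{le:H3}
\end{lemma}

\begin{proof}
Fix a word and $N+1$ times.
The conditions that an orbit following the word lies on the hyperplane at these times are $N+1$ affine equations for $x_0$.
They are soluble only if a determinant, which is a polynomial on $\cP$, vanishes.

Evaluate it at a globally affine map with distinct positive eigenvalues $\lambda_i \ne 1$, with no eigenvector parallel to the hyperplane, and with its fixed point off the hyperplane.
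The result is a non-zero multiple of a generalised Vandermonde determinant in $1,\lambda_1,\ldots,\lambda_N$, so is not zero.
There are countably many choices of word and times.
\end{proof}

Next we exclude doubling sets by scaling.
Replacing $f$ by $t f$, with $t > 0$, multiplies the spectral radius of $M_w$ by $t^{|w|}$.
So the condition that its logarithm lies in $[0,\ee]$ confines $\ln t$ to an interval of length at most $\ee$.

\begin{lemma}
For almost every $f \in \cP$, the third alternative of Theorem \ref{th:main1} does not occur.
\label{le:noDoubling}
\end{lemma}

\begin{proof}
Suppose it occurs.
We use the branches and partitions from the proof of Theorem \ref{th:main1}, starting from a sufficiently fine $\cU_0$.
Let $z^1,\ldots,z^p$ be the points shared by two branches.
There is a fold, so $p \ge 1$.

\step{Step 1: a small family of words.}
Each member of $\cU_i$ has a central gap, between its two halves, and the ends of this gap lie in one branch.
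Concatenating the itineraries of these branches around the cycle gives a cyclic word $w_i$ of length $2^i |w_0|$.
Mark the $p$ places in $w_i$ that correspond to the members containing $z^1,\ldots,z^p$.
Let $\sigma_i \in \{ \pm \}^p$ record which of the two branches is used at each mark.

The word $w_{i+1}$ is obtained from $w_i w_i$ by keeping one of the two copies of each mark and resetting the branch there.
So there are at most $4^{p i}$ possibilities for $w_i$, given finite initial data drawn from a countable set that does not depend on $f$.

\step{Step 2: their multipliers.}
For large $i$, marks within a fixed distance of each other come from points that many steps apart on one orbit.
Both branch itineraries are valid at each of $z^1,\ldots,z^p$.
So the blocks of $w_i$ of any fixed length occur in $\Omega$.
By the cone argument, $\ell$ and $\varphi$ extend to the periodic sequences $w_i$ as H\"older functions of the symbols.
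The logarithm $\lambda_i$ of the spectral radius of $M_{w_i}$ is the sum of $\varphi$ over one period.

The itinerary of a point of $K$ differs from the repetition of $w_i$ at boundedly many places per period.
Integrating with respect to $\mu$ and using $\chi = 0$ shows that $\lambda_i$ is bounded.

Also $\lambda_i \ge 0$.
Indeed $f_V$ maps the ends of a central gap, by the affine map prescribed by $w_i$, into the two halves of the next member of $\cU_i$.
Up to sign, the difference of the images is the next central gap plus vectors that are $2 \eta$-positive or zero.
So, measured by the covectors of the periodic sequence, the image of each central gap is at least as long as the next one.
Now multiply around the cycle.

\step{Step 3: a recursion.}
Take $i_1$ large and put $d = i_1^2$.
From one level to the next, the cyclic distance between two marks either stays the same or jumps to at least $|w_i|/2$.
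So the set of pairs of marks within distance $d$ changes at most $p^2$ times for $i_1 \le i \le i_1^{3/2}$.
Hence it is constant on a subrange $[i_2,i_3]$, where $i_3/i_2 \to \infty$ as $i_1 \to \infty$.
Group together the marks that are linked by such pairs.

Pass from $w_i w_i$ to $w_{i+1}$ one group at a time.
The symbols within $d/2$ of a group, other than those at its marks, are the same for all $i$ in the subrange.
As $\varphi$ is H\"older, the effect of resetting the group is the same as in one fixed sequence having these symbols, up to an error exponentially small in $d$.
So there are a function $E$ on $\{ \pm \}^p$ and a constant $\theta_3 < 1$, the latter independent of $i_1$, such that
\[
\big| \lambda_{i+1} - 2 \lambda_i - E(\sigma_{i+1}) + E(\sigma_i) \big| \le \theta_3^d \;, \qquad i_2 \le i < i_3 \;.
\]
Put $\ee = i_3 \theta_3^d$.
If $i < i'$ lie in the subrange and $\sigma_i = \sigma_{i'}$, then summing gives
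\[
\lambda_{i'} \ge \lambda_i + \sum_{i \le j < i'} \lambda_j - \ee \;, \qquad \text{so} \qquad
\lambda_{i'} - \ee \ge 2 (\lambda_i - \ee) \;.
\]

\step{Step 4: conclusion.}
Some $\sigma_i$ recurs at least $(3p+1) i$ more times in the subrange.
For otherwise the first appearance of each new state would come at a bounded multiple of the level of the previous one, and $i_3/i_2$ would be bounded.
As the $\lambda_j$ are bounded, this $i$ has $\lambda_i \le \ee + C 2^{-(3p+1) i}$, with $C$ independent of $i_1$.
Thus $0 \le \lambda_i \le 8^{-p i}$ for infinitely many $i$.

Since $\sum_i 4^{p i} 8^{-p i} < \infty$, the Borel--Cantelli lemma shows that, for each choice of initial data, this happens only on a null subset of each ray $\{ t f \mid t > 0 \}$.
The result follows from Fubini's theorem.
\end{proof}

\begin{lemma}
The quasiperiodic sets of Theorem \ref{th:main1} are asymptotically stable.
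\label{le:attract}
\end{lemma}

\begin{proof}
Let $K$ be such a set, and let $Y$ be as in Lemma \ref{le:flat}.
Given $j$, choose a neighbourhood of $Y$ that no orbit in $K$ visits more than $|Y|$ times in $j$ steps.
Let $z \in \R^N$ be very close to a point $x \in K$.
The visits of $x$ to this neighbourhood divide the next $j$ steps into at most $|Y| + 1$ stretches, during which $f$ is affine near the orbit of $x$.

At the start of a stretch, $K$ is locally an arc transverse to $E^s$.
So the current iterate of $z$ differs from a point of $K$ by a vector in $E^s$, of length comparable to its distance from $K$.
A stretch of $i$ steps therefore multiplies this distance by at most $C \theta^i$.
Hence $\dist(f^j(z),K) \le C^{|Y|+1} \theta^j \dist(z,K)$, and it suffices to take $j$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main2}]
Let $f$ satisfy Lemmas \ref{le:H3} and \ref{le:noDoubling}.
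By scaling we may also assume that no non-empty word has $M_w$ of spectral radius $1$.
By Theorem \ref{th:main1} and Lemma \ref{le:attract}, the support of each ergodic measure on $\Lambda$ with $\chi \le 0$ is an asymptotically stable periodic solution or quasiperiodic set.
Their basins are open and disjoint, so are countable in number.
Let $\Lambda_0$ be the complement in $\Lambda$ of all these basins.

The lifts of $\Lambda_0$ form a compact invariant subset of $\Omega$, on which every invariant measure has $\int \varphi > 0$.
As $\varphi$ is continuous, its Birkhoff averages there are eventually bounded below by a positive constant, uniformly.
This gives (\ref{eq:expansion}).

If there were infinitely many basins, the corresponding measures would accumulate on an invariant measure with $\int \varphi \le 0$ that gives no mass to any basin.
This is impossible.
Finally, for nearby maps the itineraries of orbits near $\Lambda_0$ have all their blocks of a given length among those of $\Lambda_0$.
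So the last assertion follows from the cone argument.
\end{proof}

\section{Summary}
\label{sec:conc}

For a piecewise-linear continuous map with one slow direction, the failure of expansion is very restrictive.
Under (H3) it occurs only for periodic solutions, irrational rotations of circles, and doubling sets.
For almost every map there are no such doubling sets, the other two kinds give finitely many attractors, and the remaining dynamics is uniformly hyperbolic.
In this setting, therefore, the absence of periodic and quasiperiodic attractors is enough to guarantee robust expansion.

Several questions are not settled here.
We do not know whether doubling sets occur at exceptional parameter values when $N \ge 2$; for $N = 1$ they do not \cite{MaTr96}.
We have not studied physical measures on the chaotic attractors, or how often the quasiperiodic case arises.
Near a shrinking point our results cover the invariant sets of Proposition \ref{pr:shrinking}, and there may be others that have several slow directions.

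\appendix
\section{Additional proofs}
\label{app:proofs}

\begin{proof}[Proof of Corollary \ref{co:bcnf}]
For $y = (y_1,\ldots,y_N)$ let $Q_r(y) = |y_1| - \sum_{j \ge 2} r^{1-j} |y_j|$.
The $j^{\rm th}$ component of $A_J y$ is $a_j^J y_1 + y_{j+1}$, with $y_{N+1} = 0$.
So the triangle inequality and (\ref{eq:region}) give, for some $\ee > 0$,
\[
Q_r(A_J y) \ge r Q_r(y) + \ee |y_1| \;.
\]
Thus the cone $Q_r \ge 0$ is strictly invariant, and its vectors grow at least like $r^j$.
A vector whose images all have $Q_r \le 0$ is $\cO(r^j)$.
The same statements hold for a slightly smaller $r$, so every compact invariant set satisfies (H1).
Non-zero vectors in the cone have $y_1 \ne 0$, which gives (H2).

Theorem \ref{th:main2} holds for almost every normal form, with the same proof.
Indeed the affine maps used in Lemma \ref{le:H3} can be taken in normal form, and replacing each $a_j^J$ by $t^j a_j^J$ gives matrices simultaneously similar to $t A_L$ and $t A_R$.

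There are no quasiperiodic sets.
On such a set the first coordinate would have a finite, non-empty set of local extrema, by Lemma \ref{le:flat}.
The two arcs leaving an extremum lie on the same side of $\Sigma$.
Near the cone, $A_J$ multiplies the sign of $y_1$ by that of $a_1^J$.
So $f$ would map extrema to extrema, giving a periodic point.

Apply Theorem \ref{th:main2} to the limit set of a bounded orbit.
If this set meets one of the basins, then the orbit converges to a periodic solution.
Otherwise the cone argument gives exponential growth of $\| M_j \|$ along a tail of the orbit.
For almost all parameters $A_L$ and $A_R$ are invertible, so the initial part of the orbit does not affect the growth rate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:shrinking}]
Near the shrinking point $M_{\cS}^k = \lambda^k \left( v u^{\sf T} + \cO(\theta^k) \right)$, where $\lambda$, $u$ and $v$ are close to $1$, $u_0$ and $v_0$, and $\theta < 1$ is fixed.
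We may assume that $\lambda \theta$ is bounded away from $1$ from below.
Since $u_0^{\sf T} M_{\cW} v_0 \ne 0$, for large $k$ each matrix $M_{\cS}^k M_{\cW}$ maps a fixed narrow cone about $v_0$ strictly into itself.
It multiplies lengths in this cone by at least $c \lambda^k$, and its second singular value is $\cO(\lambda^k \theta^k)$.
The cone argument gives (H1) at the ends of the blocks, and hence at all times because $k \le k_1$.

At the start of a block $E^c$ is close to $v_0$.
For any bounded number of further steps it is close to the direction of $M_{\cV} v_0$, where $\cV$ is an initial segment of $\cW \cS \cS \cdots$.
Later in the block it is close to the direction of $M_{\cV} v_0$ for an initial segment $\cV$ of $\cS$.
By assumption these vectors have non-zero first component, which gives (H2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaYo98}
S.~Banerjee, J.A.~Yorke and C.~Grebogi.
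Robust chaos.
{\em Phys. Rev. Lett.}, 80:3049--3052, 1998.

\bibitem{DeVa93}
W.~de Melo and S.~van Strien.
{\em One-Dimensional Dynamics}.
Springer, 1993.

\bibitem{DiBu08}
M.~di Bernardo, C.J.~Budd, A.R.~Champneys and P.~Kowalczyk.
{\em Piecewise-smooth Dynamical Systems. Theory and Applications}.
Springer, 2008.

\bibitem{DiSn13}
M.~Dirb\'ak, L'.~Snoha and V.~\v{S}pitalsk\'y.
Minimality, transitivity, mixing and topological entropy on spaces with a free interval.
{\em Ergodic Theory Dynam. Systems}, 33:1786--1812, 2013.

\bibitem{GhSi24}
I.~Ghosh and D.J.W.~Simpson.
Robust chaos in $\mathbb{R}^n$.
arXiv:2410.22563.

\bibitem{GlSi19}
P.A.~Glendinning and D.J.W.~Simpson.
Constructing robust chaos: invariant manifolds and expanding cones.
arXiv:1906.11969.

\bibitem{Ma85}
R.~Ma\~n\'e.
Hyperbolicity, sinks and measure in one dimensional dynamics.
{\em Comm. Math. Phys.}, 100:495--524, 1985.

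\bibitem{MaDe92}
M.~Martens, W.~de Melo and S.~van Strien.
Julia--Fatou--Sullivan theory for real one-dimensional dynamics.
{\em Acta Math.}, 168:273--318, 1992.

\bibitem{MaTr96}
M.~Martens and C.~Tresser.
Forcing of periodic orbits for interval maps and renormalization of piecewise affine maps.
{\em Proc. Amer. Math. Soc.}, 124:2863--2870, 1996.

\bibitem{Mi80}
M.~Misiurewicz.
Strange attractors for the Lozi mappings.
{\em Ann. New York Acad. Sci.}, 357:348--358, 1980.

\bibitem{NuYo92}
H.E.~Nusse and J.A.~Yorke.
Border-collision bifurcations including ``period two to period three'' for piecewise smooth systems.
{\em Phys. D}, 57:39--57, 1992.

\bibitem{PuSa00}
E.R.~Pujals and M.~Sambarino.
Homoclinic tangencies and hyperbolicity for surface diffeomorphisms.
{\em Ann. of Math.}, 151:961--1023, 2000.

\bibitem{Si17}
D.J.W.~Simpson.
The structure of mode-locking regions of piecewise-linear continuous maps.
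arXiv:1510.01416.

\bibitem{Si18}
D.J.W.~Simpson.
The structure of mode-locking regions of piecewise-linear continuous maps: II. Skew sawtooth maps.
arXiv:1612.03968.

\bibitem{Si20}
D.J.W.~Simpson.
Detecting invariant expanding cones for generating word sets to identify chaos in piecewise-linear maps.
arXiv:2010.08241.

\end{thebibliography}

\end{document}
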